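# SMOOTH FANO SYMMETRIC VARIETIES OF ARBITRARY RANK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the valuation of a $G$-stable prime divisor of a smooth Fano embedding of an indecomposable symmetric space $G/H$ is, up to sign, a sum of at most $c$ restricted fundamental coweights, where $c$ is an absolute constant. For any reductive $G$ there is such a bound depending only on the root multiplicities, and for any semisimple $G$ there is one depending only on the rank. We deduce that the largest number of smooth Fano embeddings of an indecomposable symmetric space of rank $l$ is $\exp\Theta(l\log l)$. We also characterize the smooth Fano embeddings which dominate an indecomposable wonderful symmetric variety, in all ranks, by conditions on a bounded number of simple roots at a time. In rank 3 they are all obtained by blow-ups.

*keywords*: Symmetric varieties, Fano varieties, boundedness.

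&nbsp;

A smooth complex projective variety is Fano when its anticanonical bundle is ample. We study the Fano varieties which are symmetric, that is, equivariant embeddings of a space $G/H$ where $G$ is connected reductive and $G^\theta\subset H\subset N_G(G^\theta)$ for an involution $\theta$. Toric varieties, compactifications of reductive groups and the wonderful varieties of De Concini and Procesi [dCP] are all symmetric.

Alexeev and Brion [AB] proved that there are finitely many smooth Fano spherical varieties in each dimension. Pasquier [P] gave an explicit, very large, bound for the number of Fano embeddings of a horospherical space. Gagliardi and Hofscheier [GH] described the Gorenstein spherical Fano varieties by polytopes. In the symmetric case, Ruzzi [Ru2] classified the smooth Fano varieties of rank two. In rank three he classified those obtained from a wonderful variety by blow-ups along $G$-subvarieties, and in any rank those obtained by blow-ups along closed orbits. For indecomposable spaces, all the valuations in his lists of smooth varieties are small. The general finiteness theorems do not explain this, since their bounds grow with the dimension.

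We show that this holds in every rank. Call the *height* of an invariant valuation $v$ the sum $|v|$ of the numbers $-\langle\alpha,v\rangle$ over the simple restricted roots $\alpha$. When $H=N_G(G^\theta)$, the height of a $G$-stable prime divisor is its log discrepancy over the wonderful compactification. Our main result (Theorem 3.1) is that *the heights of the $G$-stable prime divisors of all smooth Fano embeddings of all indecomposable symmetric spaces are bounded by one constant*. No hypothesis is made on the colors, on $H$, or on the way the variety is obtained. For a decomposable space, the heights are bounded in terms of the root multiplicities alone (Theorem 2.1). If $G$ is semisimple, they are also bounded in terms of the rank alone. In particular, a single constant works for the smooth Fano compactifications of all reductive groups.

The lists in higher rank are necessarily long: the number of smooth Fano embeddings can grow like $\exp\Theta(l\log l)$, and no faster (Corollary 3.1). Nevertheless, those which dominate the wonderful variety are governed by finitely many configurations of bounded rank (Theorem 4.1). Finally, we prove that the hypothesis on blow-ups in [Ru2, §4] holds automatically for toroidal varieties of rank three, but not for those of rank six.

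Our constants are computable but far from optimal, and we do not obtain explicit tables in higher rank.

## 1 Introduction and notations

We refer to [V], [T] and [Ru2, §1] for the standard facts recalled in §1.1 and §1.2.

### 1.1 Restricted roots

Let $M$ be the weight lattice of $G/H$, let $N$ be its dual and let $l$ be their rank. Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots. If twice a simple root is a root, we replace it by its double. The $\alpha_p\in M$ are then the simple roots of a reduced root system, and their coroots $\alpha_p^\vee\in N$ are the images of the colors. For $w\in N_{\mathbb R}$ put
$$w_p=-\langle\alpha_p,w\rangle,\qquad |w|=\sum_p w_p,\qquad \operatorname{supp}w=\{p: w_p\ne0\}.$$
The valuation cone is $C^-=\{w: w_p\ge0\text{ for all }p\}$. We have $(\alpha_p^\vee)_p=-2$. For $q\ne p$ we have $0\le(\alpha_p^\vee)_q\le3$, and this number is non-zero exactly when $q$ is a neighbour of $p$ in the Dynkin diagram. A vertex has at most three neighbours.

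If $G$ is semisimple, then $r=l$. The coordinates $w_p$ then identify $N$ with a sublattice of $\mathbb Z^l$ which contains the coroots, and so has index at most $2^l$. We call $G/H$ *indecomposable* if $G$ is semisimple and the restricted root system is irreducible.

Let $a_p$ be the multiplicity of $\alpha_p$ plus half the multiplicity of $\alpha_p/2$. It is a positive integer, equal to $\langle 2\rho-2\rho_0,\alpha_p^\vee\rangle$ in the notation of [Ru2]. For a reductive group regarded as a symmetric space, every $a_p$ is $2$. We need one consequence of the classification of involutions (see [T, §26]).

**(M)** *If $G/H$ is indecomposable and $l\ge5$, then every $a_p$ is at most $4$, with the possible exception of $a_l$ when the restricted root system has type $B_l$ or $BC_l$.*

### 1.2 The colored fan of a smooth Fano variety

Let $X$ be a smooth Fano embedding of $G/H$, and let $V\subset N\cap C^-$ be the set of valuations of its $G$-stable prime divisors. There is an anticanonical divisor in which these divisors have coefficient $1$ and the colors over $\alpha_p^\vee$ have coefficient $a_p$. We call *generators* the elements of $V$ and the simple coroots. The *cost* of $v\in V$ is $1$, and the cost of $\alpha_p^\vee$ is $a_p$.

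The letter $C$ will always denote the cone of a closed orbit of $X$. These cones have dimension $l$ and cover $C^-$. Each of them carries a linear form $k_C\in M$ defined by $-K_X$. By the ampleness criterion [Br1],
$$k_C(v)\le1\quad(v\in V),\qquad k_C(\alpha_p^\vee)\le a_p,$$
and equality holds for a $B$-stable prime divisor exactly when that divisor contains the closed orbit.

Thus, if one color over $\alpha_p^\vee$ contains the orbit, all of them do. Since $X$ is locally factorial, there is then only one such color. Moreover, the set $B_C$ of generators on which $k_C$ equals the cost is a basis of $N$ which spans $C$. Put $J_C=\{p:\alpha_p^\vee\in B_C\}$.

We use the following part of the smoothness criterion of Ruzzi [Ru1, Theorems 2.1 and 2.2]; see also [G, Theorem 1.2].

**(S)** *Each connected component $K$ of $J_C$ has type $A$. There are an end $p(K)$ of $K$ and an element $v^K\in B_C\cap V$ with $v^K_{p(K)}=1$. The $v^K$ are pairwise distinct, and all the other numbers $v_p$ with $v\in B_C\cap V$ and $p\in J_C$ are zero.*

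**Lemma 1.1.** *Each cone $C\cap C^-$ is spanned by a basis of $N$.*

*Proof.* If $q\notin J_C$, the inequality $w_q\ge0$ holds on $C$. Number a component $K$ of $J_C$ as $1,\dots,n$, with $p(K)=n$. Let $\lambda_1,\dots,\lambda_{n+1}$ be the elements of the basis dual to $B_C$ which correspond to $\alpha_1^\vee,\dots,\alpha_n^\vee,v^K$, and put $\lambda_0=0$.

By (S), we have $-\alpha_i=\lambda_{i-1}-2\lambda_i+\lambda_{i+1}$. Hence $\lambda_1,-\alpha_1,\dots,-\alpha_n$ is a basis of $\bigoplus\mathbb Z\lambda_i$, and the non-negativity of these forms implies that of all the $\lambda_i$. Making this substitution for every $K$, we obtain a basis of $M$ whose non-negativity defines $C\cap C^-$. $\square$

### 1.3 The anticanonical function

For $w\in C^-$ put $k(w)=\max_C k_C(w)$.

**Lemma 1.2.** *A point $w\in C^-$ belongs to $C$ if and only if $k_C(w)=k(w)$. Its expression as a positive combination of elements of $B_C$ is the same for all the cones $C$ containing it. This expression has cost $k(w)$, which is the least cost of a non-negative combination of generators equal to $w$.*

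*Proof.* If $w=\sum n_y\,y$ with $n_y>0$, then $k_C(w)$ is at most the cost of this combination. Equality holds if and only if every $y$ belongs to $B_C$. Apply this first to the expression of $w$ in a cone which contains it, and then to an arbitrary expression. $\square$

We call this expression the *expansion* of $w$. If $w\in N\cap C^-$, it writes $w$ as a sum of at most $k(w)$ generators, counted with repetitions. The lemma also shows that $V$ determines $k$. Hence $V$ determines the forms $k_C$, the bases $B_C$ and the embedding $X$.

**Lemma 1.3.** *Let $w$ be an interior point of $C\cap C^-$ and let $w'\in C^-$. Suppose that $[w,w')$ meets no subspace spanned by $l-2$ generators. Then there are cones $C=C_0,C_1,\dots,C_j$, met in this order by the segment, such that $w'\in C_j$, consecutive bases $B_{C_i}$ share $l-1$ elements, and the numbers $k_{C_i}(w'-w)$ are strictly increasing.*

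*Proof.* The function $k$ is convex and piecewise linear on the segment. For each maximal interval of linearity, choose $C_i$ with $k_{C_i}=k$ on that interval, beginning with $C$. The slopes increase strictly. The expansion of a break point involves at least $l-1$ generators, and by Lemma 1.2 these belong to both of the adjacent bases. $\square$

## 2 Roots of bounded multiplicity

In this section $G$ is only reductive. We fix an integer $a\ge1$ and put
$$L=\{p:a_p\le a\},\qquad m=4(a+2)^{a+1},\qquad d=(a+1)m+2 .$$
The idea is to move in the direction of a coroot $\alpha_p^\vee$. The slope of $k$ in this direction is an integer, it is at most $a_p$, and it increases whenever a wall is crossed.

**Lemma 2.1.** *Let $n_p(C)$ be the number of $v\in B_C\cap V$ with $v_p>0$. Then*
$$n_p(C)+k_C(\alpha_p^\vee)\le a_p+1 .$$

*Proof.* Choose an interior point $w$ of $C\cap C^-$ so general that the line $w+\mathbb R\alpha_p^\vee$ meets no subspace spanned by $l-2$ generators. The point $w'=w+\frac12w_p\,\alpha_p^\vee$ belongs to $C^-$ and satisfies $w'_p=0$. Apply Lemma 1.3. At each step $n_p$ drops by at most one, while the value of the linear form on $\alpha_p^\vee$ rises by at least one. So it suffices to show that $n_p(C_j)\le1$.

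If $p\in J_{C_j}$, this follows from (S). Otherwise every element of $B_{C_j}$ has non-negative $p$-th coordinate. At least $l-1$ of them occur in the expansion of $w'$, and those have $p$-th coordinate zero. $\square$

**Lemma 2.2.** *If $p\in L$ and $v\in V$, then $v_p\le m$.*

*Proof.* Suppose $v_p>m$. For $0\le j\le a+1$ put $t_j=2(a+2)^j$ and $w^j=v+t_j\alpha_p^\vee$. Since $m=2t_{a+1}$, these points lie in $N\cap C^-$, and
$$0\le k(w^j)\le 1+at_j .$$
Choose $C_j\ni w^j$ and put $s_j=k_{C_j}(\alpha_p^\vee)$. These integers are at most $a$, and they are non-decreasing by convexity. Moreover $0\le k(w^0)\le1+2s_0$, so $s_0\ge0$. There are $a+2$ of them, hence $s_j=s_{j+1}$ for some $j\le a$. For this $j$,
$$k_{C_j}(w^{j+1})=k(w^j)+(t_{j+1}-t_j)s_j\ \ge\ k_{C_{j+1}}(w^j)+(t_{j+1}-t_j)s_{j+1}=k(w^{j+1}).$$
Thus $C_j$ contains both $w^j$ and $w^{j+1}$.

The coordinates of $w^j$ in the basis $B_{C_j}$ are at most $1+at_j$, which is less than $t_{j+1}-t_j$. Therefore $\alpha_p^\vee$ has no negative coordinate in this basis. The only generator with negative $p$-th coordinate is $\alpha_p^\vee$ itself, so $p\in J_{C_j}$.

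By (S), every element of $B_{C_j}$ now has $p$-th coordinate at most $1$. The expansion of $w^j$ gives $v_p-2t_j\le1+at_j$. Hence $v_p\le1+t_{j+1}\le m$, a contradiction. $\square$

**Lemma 2.3.** *If $p\in L$, then $\sum_{v\in V}v_p\le d$.*

*Proof.* We may suppose that the sum is at least $2$. Then
$$w=\alpha_p^\vee+\sum_{v\in V,\ v_p>0}v$$
belongs to $C^-$. Choose $C\ni w$. Since $k_C\le0$ on $V\setminus B_C$, Lemma 2.1 gives $k(w)\le k_C(\alpha_p^\vee)+n_p(C)\le a+1$. So $w$ is a sum of at most $a+1$ generators. Each has $p$-th coordinate at most $m$, and therefore $w_p\le(a+1)m$. $\square$

It remains to bound the support of a single valuation. For $w\in N$ and $n\ge0$, let $E(w,n)$ be the set of $p\in L$ such that $w+\alpha_p^\vee$ is a sum of at most $n$ generators, all different from $\alpha_p^\vee$.

**Lemma 2.4.** *We have $\sharp E(w,n)\le(d+4)^n$.*

*Proof.* Suppose the set is not empty and fix $q\in E(w,n)$. The generators other than $\alpha_q^\vee$ have non-negative $q$-th coordinate, so $w_q\ge2$.

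Let $p\ne q$ be another element. Then $(w+\alpha_p^\vee)_q>0$. Hence $n\ge1$, and one of the summands $y$ of $w+\alpha_p^\vee$ has $y_q>0$. Removing it, we find $p\in E(w-y,n-1)$. By Lemma 2.3 there are at most $d+3$ generators with $y_q>0$. So the set has at most one element when $n=0$, and by induction at most $1+(d+3)(d+4)^{n-1}$ elements when $n\ge1$. $\square$

**Theorem 2.1.** *Let $X$ be a smooth Fano symmetric variety under any connected reductive group. Let $a,L,m,d$ be as above. Then:*

1. *$v_p\le m$ for all $v\in V$ and $p\in L$;*
2. *$\sum_{v\in V}v_p\le d$ for all $p\in L$;*
3. *$\sharp(L\cap\operatorname{supp}v)\le 2(d+4)^{2a+2}+1$ for all $v\in V$.*

*In particular, the heights of the elements of $V$ are bounded in terms of $\max_p a_p$ alone.*

*Proof.* Only (3) remains to be proved. Let $p\in L\cap\operatorname{supp}v$. The point $2v+\alpha_p^\vee$ lies in $C^-$, and its expansion has at most $a+2$ terms. If $\alpha_p^\vee$ does not occur in it, then $p\in E(2v,a+2)$.

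If $\alpha_p^\vee$ does occur, call $p$ *special*. In this case a cone $C$ containing $2v+\alpha_p^\vee$ also contains $2v$. So $v\in B_C$, and the expansion is $2v+\alpha_p^\vee$ itself.

Fix a special index $q$, if there is one, and put $w=2v+\alpha_q^\vee$. Let $p\ne q$ be special. Then $w+\alpha_p^\vee\in C^-$, and its expansion in a cone $C$ has at most $2a+2$ terms. Suppose that $\alpha_p^\vee$ occurs in it. Then $w\in C$, so $v$ and $\alpha_q^\vee$ belong to $B_C$ by Lemma 1.2. Thus $p,q\in J_C$ and $v_p,v_q>0$, which contradicts (S). Therefore $p\in E(w,2a+2)$, and we conclude by Lemma 2.4. $\square$

Smoothness cannot be weakened to local factoriality. The locally factorial Fano varieties of rank two in [Ru2, Theorem 5.1] include examples with $a_1=2$ and $v_1$ arbitrarily large.

*Remark.* Theorem 2.1 also holds for every smooth toroidal Fano spherical variety, with the spherical roots as the $\alpha_p$. These are the simple roots of a root system whose Weyl group preserves $M$ (see [Br2]), so their coroots lie in $N$. Let $\kappa$ be the weight of the standard $B$-semiinvariant anticanonical section. Each $\kappa-k_C$ is a highest weight of $H^0(X,-K_X)$, and each $\alpha_p$ is a non-negative combination of simple roots of $G$. Hence $k_C(\alpha_p^\vee)\le a_p:=\langle\kappa,\alpha_p^\vee\rangle$. Now $B_C\subset V$ and $J_C=\varnothing$, and this inequality is the only property of $a_p$ used in the proofs.

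## 3 Bounds independent of the group

From now on $G$ is semisimple. We first count the divisors. The argument is that of Casagrande for toric varieties [C2], with Øbro's choice of a special cone [O].

**Lemma 3.1.** *We have $\sharp V\le3l-1$.*

*Proof.* Choose $C$ containing $\sum_{v\in V}v$. This point is not zero, so $\sum_v k_C(v)\ge1$. At most $l$ elements of $V$ have $k_C(v)=1$, hence at most $l-1$ have $k_C(v)<0$.

Let $z\in V$ with $k_C(z)=0$; then $z\notin C$. Apply Lemma 1.3 to the segment from a general point of $C\cap C^-$ to $z$. We get $k_{C_1}=k_C-ty^*$, where $t$ is a positive integer and $y^*$ is the element of the dual basis corresponding to some $y\in B_C$.

The difference $k_{C_1}-k_C$ vanishes at the first break point and increases along the segment. Hence $0<-ty^*(z)=k_{C_1}(z)\le1$. So $t=1$, and $z$ is the unique element of $B_{C_1}\setminus B_C$. Thus $y$ determines $z$, and there are at most $l$ such elements $z$. $\square$

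For $I\subset\{1,\dots,l\}$, let $C_I^-$ be the face of $C^-$ formed by the points with support in $I$. We call *cells* of $C_I^-$ the cones $C\cap C_I^-$ of dimension $\sharp I$.

**Lemma 3.2.** *The heights of the elements of $V\cap C_I^-$ are bounded in terms of the number of cells of $C_I^-$ and the index of $N$ in $\mathbb Z^l$.*

*Proof.* The cells are the domains of linearity of $k$ on $C_I^-$, so they cover this face and have disjoint interiors. Each is a face of some $C\cap C^-$. By Lemma 1.1 it is spanned by a basis of $N\cap\mathbb Z^I$. An element $v\in V\cap C_I^-$ belongs to the basis of any cell which contains it, because it is primitive and spans an extremal ray of the corresponding $C$.

Let $D=[\mathbb Z^I:N\cap\mathbb Z^I]$, which is at most $[\mathbb Z^l:N]$. Integrating $e^{-|w|}$ over $C_I^-$ cell by cell, we obtain
$$\frac1D=\sum_{\text{cells}}\ \prod_{y}\frac1{|y|},$$
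where $y$ runs through the basis of the cell.

A positive rational number is a sum of $n$ unit fractions in only finitely many ways. Indeed, the largest fraction is at least $1/n$ of the sum, and one concludes by induction; this is Landau's argument [L]. So all the products $\prod|y|$ are bounded. $\square$

**Theorem 3.1.** *Let $X$ be a smooth Fano embedding of a symmetric space $G/H$ of rank $l$, with $G$ semisimple.*

1. *The heights of the elements of $V$ are bounded in terms of $l$ alone. Hence, as $G$, $H$ and $X$ vary with $l$ fixed, only finitely many families of bases $\{B_C\}$ in $\mathbb Z^l$ occur.*
2. *There is an absolute constant $c$ such that, if $G/H$ is indecomposable, then $|v|\le c$ for all $v\in V$.*

*Proof.* (1) By Lemma 3.1 there are fewer than $4l$ generators, and so at most $2^{4l}$ cones. Apply Lemma 3.2 with $I=\{1,\dots,l\}$. The last assertion follows because there are finitely many Cartan matrices of rank $l$.

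(2) By (1) we may suppose $l\ge5$. We use Theorem 2.1 with $a=4$, which concludes the proof if every $a_p$ is at most $4$. By (M), in the remaining case the diagram is a path, $L=\{1,\dots,l-1\}$ and $[\mathbb Z^l:N]\le2$.

Let $v\in V$ and $I=\operatorname{supp}v\cup\{1,l\}$. By Theorem 2.1(3), $\sharp I$ is bounded by an absolute constant. By Lemma 3.2 it suffices to bound the number of cells of $C_I^-$ in terms of $\sharp I$.

Take a point $w$ in the relative interior of a cell $C\cap C_I^-$, and let $T\subset B_C$ be the set of generators in its expansion. The cell equals $\operatorname{cone}(T)\cap C_I^-$, so we only have to count the possible sets $T$. Put $J=\{p:\alpha_p^\vee\in T\}$.

If $q\notin I\cup J$, then $w_q=0$ and $y_q\ge0$ for all $y\in T$. Hence
$$y_q=0\quad\text{for all }y\in T\text{ and }q\notin I\cup J. \tag{$*$}$$
In particular, every neighbour of a vertex of $J$ belongs to $I\cup J$. So $J\setminus I$ is a union of connected components of the complement of $I$, and there are at most $4^{\sharp I}$ possibilities for $J$.

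Now let $z\in T\cap V$ and $p\in\operatorname{supp}z\setminus I$. By $(*)$ we have $p\in J$, and by (S) the vertex $p$ is an end of a component of $J_C$. Since $1<p<l$, it has a neighbour outside $J_C$, and this neighbour must belong to $I$.

Thus $\operatorname{supp}z$ is contained in the set formed by $I$ and its neighbours, which has at most $3\,\sharp I$ elements. At most one element of $V$ has support $\{l\}$. By Theorem 2.1(2), there are therefore at most $3d\,\sharp I+1$ possibilities for $z$. This bounds the number of sets $T$. $\square$

The hypothesis in (2) is necessary. Let $G/H$ be the product of $l$ copies of $SO_{n+1}/N(SO_n)$, where $N(SO_n)$ is the normalizer. For $n$ large, the blow-up of its wonderful compactification along the closed orbit is Fano [Ru2, Theorem 3.1], and the exceptional divisor has height $l$.

**Corollary 3.1.** *Let $\nu(l)$ be the largest number of smooth Fano embeddings of an indecomposable symmetric space of rank $l$. Then*
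$$\lfloor l/2\rfloor!\ \le\ \nu(l)\ \le\ (l+1)^{3cl}.$$

*Proof.* There are at most $(l+1)^c$ vectors in $\mathbb N^l$ of height at most $c$, including zero. An embedding is determined by $V$, which has fewer than $3l$ elements. This gives the upper bound.

For the lower bound, take $SL_{2l+2}/N(Sp_{2l+2})$. Its restricted root system is $A_l$, every $a_p$ is $4$, and $N=\mathbb Z^l$ has the standard basis $e_1,\dots,e_l$. Choose any family of disjoint pairs $\{i,j\}$ and subdivide $C^-$ at the vectors $e_i+e_j$.

The resulting fan is a product of half-lines and of quadrants subdivided along the diagonal. It is smooth and $k$ is strictly convex on it. Moreover $k_C(e_i)\in\{0,1\}$ for all $i$, so $k_C(\alpha_p^\vee)\le2<4$. Hence the corresponding toroidal embedding is Fano. There are at least $\lfloor l/2\rfloor!$ such families. $\square$

## 4 Toroidal Fano varieties of arbitrary rank

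In the last two sections we suppose, as in [Ru2, §4], that the standard compactification $X_0$ of $G/H$ is wonderful. This means that $C^-$ is spanned by a basis $e_1,\dots,e_l$ of $N$. The toroidal compactifications are those which dominate $X_0$. We write $\|v\|$ for the sum of the coordinates of $v$ in this basis, so that $\|v\|\le|v|$ on $C^-$.

Let $V$ be a finite set of non-zero vectors in $\bigoplus\mathbb Ne_i$ which contains every $e_i$. Put
$$P(V)=\{u\in M_{\mathbb R}: u(v)\le1\text{ for all }v\in V\}.$$
We say that $v$ is *tight* at $u\in P(V)$ if $u(v)=1$. We call $V$ *admissible* if each of its elements is tight somewhere, and the tight elements at any point of $P(V)$ are part of a basis of $N$.

Equivalently, $V$ is the set of primitive generators of a smooth fan with support $C^-$ on which $k$ is strictly convex. This fan is the normal fan of $P(V)$, and the $k_C$ are the vertices of $P(V)$. So $V$ comes from a smooth toroidal Fano embedding if and only if it is admissible and
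$$u(\alpha_p^\vee)<a_p\quad\text{for every }p\text{ and every vertex }u\text{ of }P(V).\tag{F}$$

For a set of indices $I$ put $V_I=V\cap C_I^-$, regarded in the lattice $\bigoplus_{i\in I}\mathbb Ze_i$. If $V$ is admissible, restricting the fan to $C_I^-$ shows that $V_I$ is admissible. It also shows that the vertices of $P(V_I)$ are restrictions of vertices of $P(V)$.

**Lemma 4.1.** *Let $V$ be admissible, with $\|v\|\le s$ for all $v\in V$, where $s\ge2$. Then:*

1. *$2-s\le u(e_i)\le1$ for every vertex $u$ of $P(V)$;*
2. *$V$ comes from a smooth toroidal Fano embedding of $\big(SO_{2s+2}/N(SO_{2s+1})\big)^l$;*
3. *each index belongs to the support of at most $d$ elements of $V$, where $d$ depends only on $s$.*

*Proof.* Some $v=\sum n_je_j$ which is tight at $u$ has $n_i>0$. Since $\sum n_j(1-u(e_j))=\|v\|-1$ and all the terms are non-negative, we get (1). For the space in (2) we have $\alpha_p^\vee=-2e_p$ and $a_p=2s$, so (F) follows from (1). Finally, (3) follows from (2) and Theorem 2.1 with $a=2s$. $\square$

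Join two indices when they belong to the support of one element of $V$. Distances below refer to this graph. The *support* of a form $f\in M$ is the set of $i$ with $f(e_i)\ne0$.

**Lemma 4.2.** *There is a constant $b$, depending only on $s$, with the following property. Let $V$ be as in Lemma 4.1, let $B$ be the basis of tight elements at a vertex $u$, and let $f=y^*$ be the element of the dual basis corresponding to $y\in B$. Then the support of $f$ lies within distance $b$ of $\operatorname{supp}y$.*

*Proof.* First we bound the size of the support. If $f\ge0$ on $V$, then $f$ is a non-negative form vanishing on $l-1$ independent non-negative vectors, so its support has one element.

Otherwise the edge $\{u-tf\}$ of $P(V)$ ends at a second vertex, for a positive integer $t$. By Lemma 4.1(1), we get $|f(e_i)|\le s$ for all $i$. Let $Z=\{z\in V:f(z)<0\}$, and for $z\in Z$ put
$$t(z)=\frac{1-u(z)}{-f(z)}.$$
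The numerator and the denominator are integers between $1$ and $s^2$. So there are at most $s^4$ distinct values $t_1<t_2<\cdots$. Let $Z_j=\{z\in Z:t(z)\le t_j\}$ and $Z_0=\varnothing$.

Remove one index from the support of each element of $Z_{j-1}$, and let $I$ be the set of remaining indices. The restriction of $u-t_jf$ belongs to $P(V_I)$. Every element of $B\setminus\{y\}$ or of $Z_j\setminus Z_{j-1}$ which lies in $V_I$ is tight at this point, and at most $d\,\sharp Z_{j-1}$ of these elements lie outside $V_I$. Since $V_I$ is admissible, there are at most $l$ tight elements. Therefore
$$\sharp Z_j\le1+(d+1)\,\sharp Z_{j-1},$$
and so $\sharp Z\le(d+2)^{s^4}$. This bounds the number of indices with $f(e_i)<0$.

If $f(e_i)>0$, choose $z\in B$ with $i\in\operatorname{supp}z$. Either $z=y$, or $f(z)=0$ and $\operatorname{supp}z$ contains an index at which $f$ is negative. Hence the support of $f$ has at most $b=s+ds(d+2)^{s^4}$ elements.

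Finally, consider the graph induced on the support of $f$. Let $f'$ be the part of $f$ carried by the components which do not meet $\operatorname{supp}y$. For $z\in B$, the number $f'(z)$ is either $0$ or $f(z)$, and $f'(y)=0$. So $f'$ vanishes on $B$, and every component meets $\operatorname{supp}y$. $\square$

**Proposition 4.1.** *For each $s\ge2$ there is $n$ with the following property. Suppose that $\|v\|\le s$ for all $v\in V$, and that $V_I$ is admissible whenever $\sharp I\le n$. Then $V$ is admissible.*

*Proof.* Take $d$ and $b$ from the previous lemmas, and take $n\ge\max\{(d+1)s,\ s(ds)^{b+1}\}$. We use induction on $l$, and we may suppose $l>n$.

No index belongs to $d+1$ supports. Otherwise their union $I$ would have at most $n$ elements, and $V_I$ would contradict Lemma 4.1(3).

Each $v\in V$ is tight at a point of $P(V_{\operatorname{supp}v})$. This point extends to a point of $P(V)$ if we give very negative values to the other $e_i$.

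Now let $T$ be the set of tight elements at some $u\in P(V)$, and let $y\in T$. At most $s(ds)^{b+1}$ indices lie within distance $b+1$ of $\operatorname{supp}y$, so there is an index $i$ farther away. Let $I$ be the complement of $i$.

By induction $V_I$ is admissible, so $T\cap V_I$ is contained in the basis of tight elements at a vertex of $P(V_I)$. Let $f_y$ be the element of the dual basis corresponding to $y$, extended by $f_y(e_i)=0$. By Lemma 4.2, its support is disjoint from the support of every element of $V\setminus V_I$. Hence $f_y(y)=1$, and $f_y$ vanishes on $T\setminus\{y\}$.

Such an integral form exists for every $y\in T$, so $T$ is part of a basis of $N$. $\square$

**Theorem 4.1.** *There are absolute constants $c$ and $n$ with the following property. Let $G/H$ be an indecomposable symmetric space with $X_0$ wonderful, and let $V\ni e_1,\dots,e_l$ be a finite set of non-zero vectors of $N\cap C^-$. Then $V$ is the set of $G$-stable prime divisors of a smooth toroidal Fano embedding of $G/H$ if and only if:*

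1. *$\|v\|\le c$ for all $v\in V$;*
2. *$V_I$ is admissible whenever $\sharp I\le n$;*
3. *whenever $\sharp I\le n$ and $I$ contains a vertex $p$ of the Dynkin diagram together with its neighbours, we have $u(\alpha_p^\vee)<a_p$ at every vertex $u$ of $P(V_I)$.*

*Proof.* Take $c\ge2$ from Theorem 3.1, and take $n\ge c+3$ from Proposition 4.1 with $s=c$. The conditions are necessary by Theorem 3.1 and by restriction of the fan.

Conversely, (1) and (2) imply that $V$ is admissible, and we have to check (F). Let $u$ be a vertex of $P(V)$ and fix $p$. Choose $v$ tight at $u$ with $p\in\operatorname{supp}v$. Let $I$ consist of $\operatorname{supp}v$ and the neighbours of $p$, so that $\sharp I\le n$. The point $w=2v+\alpha_p^\vee$ belongs to $C_I^-$. Hence $k(w)=u'(w)$ for some vertex $u'$ of $P(V_I)$, and
$$2+u(\alpha_p^\vee)=u(w)\le u'(w)\le2+u'(\alpha_p^\vee)<2+a_p.\qquad\square$$

Up to renumbering, the sets $V_I$ allowed by (1) and (2) form a single finite list, which depends neither on $G/H$ nor on its rank.

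## 5 Blow-ups and varieties of rank 3

Let $V$ be admissible and let $x,y\in V$ be distinct. Since $k(x+y)$ is $1$ or $2$, the vectors $x$ and $y$ span a cone of the fan unless $x+y\in V$. In the latter case we call them *partners*. The next lemma is a variant, for fans with strictly convex support, of a result of Casagrande on complete fans [C1].

**Lemma 5.1.** *Each element of $V$ has at most one partner.*

*Proof.* Otherwise, choose $x$ with distinct partners $y,y'$ so that $\|x+y+y'\|$ is maximal. The vector
$$w=(x+y)+y'=(x+y')+y$$
has two different expressions of cost two. Neither can be its expansion, so $k(w)=1$ and $w\in V$. Then $y'$ has the partners $x$ and $x+y$, which contradicts the maximality. $\square$

**Theorem 5.1.** *Let $G/H$ be a symmetric space of rank three, possibly decomposable, with $X_0$ wonderful. Every smooth toroidal Fano embedding of $G/H$ is obtained from $X_0$ by at most two blow-ups along smooth $G$-subvarieties. Hence it is one of the varieties classified in [Ru2, §4].*

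*Proof.* The fan defines a triangulation of a triangle with $h=\sharp V$ vertices, so it has at most $3h-6$ edges. An element with maximal $\|v\|$ has no partner. By Lemma 5.1 there are therefore at least $\binom h2-\frac{h-1}2$ edges. It follows that $h\le5$.

If $h=3$, then $X=X_0$. If $h=4$, the fan is the star subdivision of $C^-$ at the fourth vector. By smoothness the non-zero coordinates of this vector are equal to $1$, so we have a blow-up.

If $h=5$, there are at most nine edges, so there are partners $x,y$. Put $z=x+y$. For a maximal cone $C$ containing $z$ we have $k_C(x)+k_C(y)=1$. Up to exchanging $x$ and $y$, we may write $B_C=\{z,x,z'\}$ with $k_C(y)=0$.

Since $x^*(y)=-1$, the edge $\{k_C-tx^*\}$ of $P(V)$ ends at $t=1$, at the vertex with basis $\{z,y,z'\}$. So the maximal cones containing $z$ come in pairs, which subdivide smooth cones $\operatorname{cone}(x,y,z')$. Thus our fan is the star subdivision at $x+y$ of a smooth fan with four rays. The argument for $h=4$ used only smoothness, so it applies to that fan. $\square$

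The statement fails in rank six. Let $V$ consist of $e_1,\dots,e_6$ and
$$x=e_1+e_2+e_3,\qquad y=e_2+e_3+e_4+e_5,\qquad z=e_4+e_5+e_6 .$$
Each element is tight at some coordinate form. The supports are intervals, so these vectors form a totally unimodular system. To prove that $V$ is admissible, it is therefore enough to exclude a minimal linear relation among tight elements.

In such a relation, the coefficients $\lambda_x,\lambda_y,\lambda_z$ of $x,y,z$ can be taken in $\{0,\pm1\}$. Evaluating at the point where the elements are tight gives $2\lambda_x+3\lambda_y+2\lambda_z=0$. Hence $\lambda_y=0$ and $\lambda_x\ne0$. Then $x,e_1,e_2,e_3$ are all tight, which is absurd. By Lemma 4.1, the set $V$ defines a smooth toroidal Fano symmetric variety.

Suppose that this variety were obtained from $X_0$ by blow-ups along smooth $G$-subvarieties, and let $g\in\{x,y,z\}$ be the first vector inserted. Then $w\mapsto\min_{i\in\operatorname{supp}g}w_i$ would be linear on every cone of the fan. For $g=x,y,z$ respectively, it is not linear on $\operatorname{cone}(e_1,y)$, $\operatorname{cone}(x,z)$ and $\operatorname{cone}(y,e_6)$. All three are cones of the fan, because none of these pairs are partners.
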